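\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{Non-zero circulations in minor-closed classes: \texorpdfstring{\\}{}How large must the weights be?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Non-zero circulations in minor-closed classes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pseudorandomness and derandomization}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{Non-zero circulation, isolation, graph minors, dynamic complexity}
\nolinenumbers
\hideLIPIcs

\usepackage{mathtools}
\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1).]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\nzc}{nzc}

\begin{document}
\maketitle

\begin{abstract}
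Polynomially bounded non-zero circulation weights are a standard tool for isolating paths and matchings, and for maintaining them under bulk changes. They were first constructed for planar graphs, and later for bounded orientable genus, for bounded treewidth and for graphs that exclude a single-crossing minor. It remained open whether every class with an excluded minor has such weights.

We show that the answer is no. Some cubic projective-planar graphs with $n$ vertices need weights of size $2^{\Omega(n^{1/5})}$, and so do some cubic graphs that are planar except for crossings along one face. In every minor-closed class that fully contains neither of these two families, weights of size $n^{\bigO(\log \Delta)}$ suffice, where $\Delta$ is the maximum degree.

Thus the two families are the only obstructions to quasipolynomial weights and, for bounded degree, to polynomial weights. For graphs without a $K_t$ minor, the jump to exponential size occurs between $t=6$ and $t=7$.
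\end{abstract}

\section{Introduction}

Take a graph, and give each edge an integer weight that changes its sign when the edge is traversed backwards. How large do the weights have to be if no cycle may sum to zero?

Weights with this property are said to have \emph{non-zero circulation}. They yield unique shortest paths and unique minimum-weight bipartite perfect matchings, and they keep doing so when edges are deleted. Polynomially bounded weights of this kind put planar reachability into unambiguous logspace \cite{BTV09,TV12} and planar bipartite matching into $\mathsf{SPL}$ \cite{DKR10}. In dynamic complexity, Datta, Kumar, Mukherjee, Tawari, Vortmeier and Zeume \cite{DKMTVZ20} proved a meta-theorem: wherever such weights can be computed in $\mathsf{AC}$, first-order formulas with parity quantifiers maintain reachability under polylogarithmically many changes. This was later extended to distances and matchings \cite{DGJMST22}.

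Much effort has therefore gone into finding more classes with small weights. Beyond planar graphs, they are known for bounded orientable genus \cite{DKTV12}, for graphs without a $K_{3,3}$ minor or without a $K_5$ minor \cite{AGGT16}, for bounded treewidth \cite{DKMTVZ20}, and for graphs that exclude a single-crossing minor \cite{DGJMST21}. All these classes are minor-closed. The extension to arbitrary excluded minors is raised in \cite{DGJMST21}, where the lack of a parallel algorithm for the structure theorem of Robertson and Seymour is seen as the main obstacle.

Lower bounds are known for dense graphs. Improving on a quasipolynomial bound \cite{GHKSWY17}, Kane, Lovett and Rao \cite{KLR19} showed that complete bipartite graphs need exponential weights. To our knowledge, no superpolynomial bound was known for any class with an excluded minor.

In this paper we determine which minor-closed classes have small weights. First, we show that the desired weights do not always exist. A \emph{shallow-vortex minor} is, roughly, a minor of a graph that is planar except for crossings along one face (see Section~\ref{sec:setting}).

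\begin{maintheorem}\label{main:lower}
For infinitely many $n$, non-zero circulation requires weights of size $2^{\Omega(n^{1/5})}$ on
\begin{itemize}
\item some cubic projective-planar graph with $n$ vertices; and
\item some cubic shallow-vortex minor with $n$ vertices.
\end{itemize}
\end{maintheorem}

Projective-planar graphs have no $K_7$ minor, so this answers the question in the negative. Our second result shows that there is no other reason for weights to be that large.

\begin{maintheorem}\label{main:upper}
Let $\calG$ be a minor-closed class that omits some projective-planar graph and some shallow-vortex minor. Then every graph in $\calG$ with $n$ vertices and maximum degree $\Delta \geq 2$ has non-zero circulation weights of size $n^{\bigO(\log \Delta)}$.
\end{maintheorem}

So for every minor-closed class, either weights $n^{\bigO(\log n)}$ suffice or weights $2^{n^{\Omega(1)}}$ are needed. For the members of bounded degree, the dichotomy is between polynomial and exponential size. Both theorems concern the existence of weights. We do not give a parallel algorithm for finding them.

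We use two techniques. The upper bound develops the construction for bounded treewidth from \cite{DKMTVZ20}. There, vertices are copied along a balanced tree decomposition, each level is given a constant number of bits, and the highest level that a cycle touches decides its weight. For clique-sums with large planar parts, this approach also appears in \cite{AGGT16,DGJMST21}, and the latter paper suggests an extension to parts of bounded genus. The difficulty with such parts is that a cycle can wind around a handle many times, so its weight inside one part can be large. We let the highest level decide by \emph{divisibility} instead of by size: it gets the least significant bits. A large contribution of a lower level is then harmless.

The lower bound is an absorption argument, in the sense of \cite{RRS06}. If weights have few bits, then among many objects some signed sum vanishes. The objects have to be connected to form a single cycle, and the connections have weight too. We confine all these connections to two small regions. The regions are chosen in advance so that anything drawn in them can be cancelled by copies drawn elsewhere.

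\subparagraph*{Outline} Section~\ref{sec:setting} fixes notation. Section~\ref{sec:barriers} proves the lower bounds. Section~\ref{sec:tools} collects tools for the upper bound, which is proved in Section~\ref{sec:upper}.

\section{The setting}\label{sec:setting}

Graphs are finite, undirected and simple unless we say otherwise. A cycle has at least three edges and repeats no vertex. Logarithms are binary.

\subparagraph*{Weights}
A \emph{weighting} $w$ of $G$ assigns integers $w(u,v) = -w(v,u)$ to the two orientations of each edge $uv$. It is \emph{bounded by} $W$ if all these integers lie in $[-W,W]$. The weight of a directed walk is the sum of the weights of its edges. The weighting has \emph{non-zero circulation} if no directed cycle has weight $0$. We write $\nzc(G)$ for the least bound of such a weighting.

Several weightings can be merged. Suppose that $G$ has $n$ vertices, that $w_1,\dots,w_r$ are bounded by $W \geq 1$, and that every cycle has non-zero weight under some $w_i$. Then $\sum_i (nW+1)^{i-1} w_i$ has non-zero circulation, so
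\begin{equation}\label{eq:merge}
\nzc(G) \leq (nW+1)^r .
\end{equation}

\subparagraph*{Surfaces and vortices}
We use standard facts on embeddings from \cite{MT01}. The \emph{face-width} of a graph embedded in a surface other than the sphere is the least number of points in which a non-contractible closed curve meets the graph.

The \emph{shallow vortex grid} $\calS_k$ of Thilikos and Wiederrecht \cite{TW24} consists of $k$ concentric cycles of length $4k$, joined by $4k$ radial paths. In addition, its innermost cycle $x_1 \cdots x_{4k}$ has the crossing chords $x_{4j-3}x_{4j-1}$ and $x_{4j-2}x_{4j}$, for $j \leq k$. A \emph{shallow-vortex minor} is a minor of some $\calS_k$.

Suppose that a graph is drawn in the plane, with two edges per crossing, such that all crossings lie on the boundary of one region. Then it is a shallow-vortex minor. Indeed, draw a closed curve in that region and extend it to enclose each crossing. The plane graph on the other side of the curve can be modelled in a sufficiently large cylindrical grid, with the curve on the innermost cycle.

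\subparagraph*{Tree decompositions}
We write $\beta(t)$ for the bag of a node $t$ in a tree decomposition of $G$. The \emph{adhesion sets} at $t$ are the sets $\beta(t) \cap \beta(d)$ for the neighbours $d$ of $t$. The \emph{torso} of $t$ arises from $G[\beta(t)]$ by turning each of them into a clique.

\section{Barriers for the size of weights}\label{sec:barriers}

In this section we prove Main Theorem~\ref{main:lower}. We first describe the graphs and then find a cycle of weight zero in them.

A \emph{relation} among vectors $x_1,\dots,x_k$ is a non-zero tuple $\tau \in \{-1,0,1\}^k$ with $\sum_i \tau_i x_i = 0$. Replacing $\tau$ by $-\tau$, we can assume that its last non-zero entry is $+1$. We need the usual pigeonhole bound for dissociated sets (see, e.g., \cite{TV06}).

\begin{lemma}\label{lem:pigeon}
If $2^k > (2kM+1)^d$, then any $k$ vectors in $\Z^d$ with entries in $[-M,M]$ have a relation.
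\end{lemma}
\begin{proof}
Two of the $2^k$ subsets have the same sum. Subtract their indicator vectors.
\end{proof}

\subsection{Thickened grids}

Fix a large integer $m$. We start with a grid of $7m$ rows, numbered from the top. Its columns form $6000m^3$ \emph{slabs} of two columns each. Before, between and after the slabs there are \emph{gaps} of $2m+2$ columns each.

We add $m$ \emph{twisted edges} $e_1,\dots,e_m$ between vertices of the leftmost column. The edge $e_j$ has its \emph{upper end} in row $r_j$ and its \emph{lower end} in row $r_j'$, according to one of two patterns:
\[
\text{crosscap: } (r_j,r_j') = (2m+j,\ 3m+j), \qquad
\text{vortex: } (r_j,r_j') = (2m+2j-1,\ 2m+2j).
\]
We will only use that these rows are distinct, that they lie in $\{2m+1,\dots,4m\}$, and that $r_j < r_j'$ and $r_1' < \dots < r_m'$. The vertices and edges of the resulting multigraph are called \emph{pieces}.

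The graph $H$ is obtained by replacing every piece $z$ by a directed cycle $C_z$.
\begin{itemize}
\item A vertex $v$ of degree $d$ becomes a clockwise cycle of length $2d$. Every second edge of $C_v$ is the \emph{port} of one edge at $v$, in the order in which these edges leave $v$. Twisted edges leave to the left.
\item For a grid edge $e = uv$, we join the ends of its two ports by two edges that do not cross. Together with the ports they form a $4$-cycle $C_e$, oriented clockwise. It traverses the ports against the directions of $C_u$ and $C_v$.
\item For a twisted edge $e$ with upper end $u$ and lower end $v$, we join the top ends of its ports, and also their bottom ends. We orient the resulting $4$-cycle $C_e$ against $C_u$. It then traverses the other port in the \emph{same} direction as $C_v$.
\end{itemize}
We regard $H$ as undirected. It is cubic and has $\Theta(m^5)$ vertices.

Without the $2m$ edges added for $e_1,\dots,e_m$, the graph $H$ is plane. Number the $4m$ ends of these edges along the outer face, from the top. In the crosscap pattern they join $i$ to $i+2m$. They can then be drawn through one crosscap, so $H$ is projective-planar. In the vortex pattern they join $4j-3$ to $4j-1$ and $4j-2$ to $4j$, so $H$ is a shallow-vortex minor.

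An edge and either of its ends are \emph{incident} pieces. A \emph{signed tree} is a non-empty set $T$ of pieces with signs $\varepsilon(z) \in \{-1,+1\}$ such that
\begin{enumerate}[(1)]
\item the incidence relation on $T$ is a tree; and
\item incident pieces of $T$ have the same sign, except that a twisted edge and its lower end have opposite signs.
\end{enumerate}
Note that $T$ may contain an edge without containing both of its ends. For a weighting $w$ of $H$ put $a(z) = w(C_z)$. The \emph{weight} of a set of signed pieces is $\sum_z \varepsilon(z)a(z)$.

\begin{lemma}\label{lem:tree}
The weight of a signed tree is the weight of a directed cycle of $H$.
\end{lemma}
\begin{proof}
The cycles of two incident pieces share exactly one port with its ends. The cycles of all other pairs are vertex-disjoint. Reverse $C_z$ whenever $\varepsilon(z) = -1$. By (2), every port shared within $T$ is then traversed in opposite directions.

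Build $T$ by adding one leaf $z$ at a time. The port that $C_z$ shares with its unique neighbour lies on the cycle built so far, and $C_z$ does not meet that cycle elsewhere. Replacing the port by the rest of $C_z$ gives a directed cycle again, and adds $\varepsilon(z)a(z)$ to the weight.
\end{proof}

\subsection{Finding a cycle of weight zero}

\begin{theorem}\label{thm:lower}
For both patterns and all sufficiently large $m$, we have $\nzc(H) > 2^{m/3}$.
\end{theorem}

As $H$ has $\Theta(m^5)$ vertices, this implies Main Theorem~\ref{main:lower}.

The plan is as follows. We choose two slabs $L$ and $R$ whose weights can be reproduced, with either sign, by slabs between them. Next we choose signed paths of total weight zero, and join them to a tree inside $L$ and $R$. Finally we cancel the joints by attaching copies of them to two of the paths, one positive and one negative. The twisted edges are needed only to connect the positive part of the tree to the negative part.

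\begin{proof}
Let $w$ be bounded by $W = 2^{m/3}$, so that $|a(z)| \leq 8W$ for all pieces $z$. By Lemma~\ref{lem:tree} it suffices to find a signed tree of weight $0$.

The pieces of a slab are the vertices of its two columns and all edges incident with them. There are at most $49m$ of these. We identify the pieces of different slabs by translation, and write $x_b$ for the vector of the values $a(z)$ in slab $b$. The \emph{core} of a slab consists of those of its pieces that lie entirely within rows $2m+1,\dots,6m$. It has at most $q = 28m$ pieces.

\medskip\noindent\emph{Step 1: Choosing two slabs.}
Call a set of slabs \emph{independent} if their vectors have no relation. For large $m$ we have $2^m > 16 \cdot 49m^2 \cdot W + 1$. So by Lemma~\ref{lem:pigeon}, an independent set has fewer than $49m^2$ elements.

Start with $2q$ empty sets. Go through the left half of the slabs, from the middle outwards, and put each slab into the first set that stays independent. Since $2q \cdot 49m^2 < 3000m^3$, some slab fits into no set. We stop at the first such slab and call it $L$. For each of the $2q$ disjoint sets $I$ we then have
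\[
x_L = \sum_{b \in I} \sigma_b x_b \qquad\text{with } \sigma_b \in \{-1,0,1\}.
\]
Declare $q$ of the sets \emph{positive} and the others \emph{negative}. Give a slab $b$ the \emph{colour} $\chi_b = \sigma_b$ if it lies in a positive set, and $\chi_b = -\sigma_b$ if it lies in a negative set. Thus
\begin{equation}\label{eq:colour}
\sum_{b \in I} \chi_b x_b = x_L \ \text{ for positive } I, \qquad
\sum_{b \in I} \chi_b x_b = -x_L \ \text{ for negative } I.
\end{equation}
In the same way, the right half yields a slab $R$ and $2q$ coloured sets for $R$. All remaining slabs get colour $0$. Every slab with a non-zero colour lies strictly between $L$ and $R$.

\medskip\noindent\emph{Step 2: Lanes.}
We draw $2m$ disjoint paths $P_1,\dots,P_m,N_1,\dots,N_m$, called \emph{lanes}. They run from the column just right of $L$ to the column just left of $R$. They pass horizontally through each slab in between and through its two neighbouring columns, using the following rows.
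\begin{center}
\begin{tabular}{l|cc}
 & row of $P_i$ & row of $N_i$ \\ \hline
first and last vertex & $4m+i$ & $5m+i$ \\
slab of colour $+1$ or $0$ & $m+i$ & $6m+i$ \\
slab of colour $-1$ & $i$ & $m+i$
\end{tabular}
\end{center}
The vertical order of the lanes is the same in all three cases. So the $2m$ inner columns of a gap suffice for changing rows: the $k$-th lane from the top turns in the $k$-th of them if it moves up, and in the $(2m+1-k)$-th if it moves down.

Let $p_i$ and $n_i$ be the sums of $a(z)$ over the pieces of $P_i$ and $N_i$. These numbers are $\bigO(m^5 W)$ in absolute value, and $W^2 = 2^{2m/3}$. By Lemma~\ref{lem:pigeon}, the $m$ vectors $(p_i,n_i)$ have a relation $\tau$. Let $i^*$ be its last non-zero position, with $\tau_{i^*} = +1$.

For each $i$ with $\tau_i \neq 0$ we \emph{use} $P_i$ with sign $\tau_i$ and $N_i$ with sign $-\tau_i$. The used lanes have total weight $0$. Moreover:
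\begin{quote}
$(\ast)$ In a slab of colour $\chi \neq 0$, row $m+i^*$ carries a used lane of sign $\chi$. No used lane meets rows $m+i^*+1,\dots,6m$ in this slab or in its two neighbouring columns.
\end{quote}

\noindent\emph{Step 3: Loops.}
The $j$-th \emph{loop} consists of $e_j$ and the horizontal paths in rows $r_j$ and $r_j'$ that run from the leftmost column to the column just left of $L$. Give sign $+1$ to $e_j$ and the upper path, and sign $-1$ to the lower path. Let $h_j$ be the resulting weight.

By Lemma~\ref{lem:pigeon}, the numbers $h_1,\dots,h_m$ have a relation $\rho$. Let $j^*$ be its last non-zero position, with $\rho_{j^*} = +1$. For each $j$ with $\rho_j \neq 0$ we use the $j$-th loop, with all its signs multiplied by $\rho_j$. The used loops have total weight $0$. Each of them has one positive and one negative end next to $L$. The negative end of loop $j^*$ is in row $r'_{j^*}$, below all other ends of used loops.

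\medskip\noindent\emph{Step 4: Joining.}
The lowest used lane is $N_{i^*}$. It is negative and starts in row $y = 5m+i^*$. We add three groups of pieces.
\begin{enumerate}[(a)]
\item With sign $+1$: the path in the right column of $L$ from row $2m+1$ to row $y-1$, and horizontal connections from it to the first vertex of each positive lane and to the positive end of each used loop.
\item With sign $-1$: a path from the negative end of loop $j^*$ into the left column of $L$, down this column to row $y$, and along row $y$ to the first vertex of $N_{i^*}$.
\item With sign $-1$: the path in the left column of $R$ from row $4m+1$ to row $6m$, and the edges from it to the last vertex of each negative lane.
\end{enumerate}
Groups (a) and (b) are disjoint, because (a) meets the left column of $L$ only above row $r'_{j^*}$, and the right column only above row $y$. Every used loop and every positive lane hangs once from the vertical path of (a). Every negative lane hangs once from the vertical path of (c). The path (b) joins these two trees. All signs match, so we have a signed tree $T_0$.

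As lanes and loops contribute $0$, the weight of $T_0$ is the weight of the pieces added in this step. All of them lie in the cores of $L$ and $R$.

\medskip\noindent\emph{Step 5: Absorbing.}
For a core piece $z$, let $\pi(z)$ be a shortest sequence of consecutively incident pieces with the following properties. It starts with the vertical edge below row $m+i^*$ in the left column of the slab, follows this column down to the core, stays in the core, and ends with $z$. Let $\pi^-(z)$ be the same sequence without $z$.

By $(\ast)$, we can add either sequence, with sign $\chi_b$, in a slab $b$ of colour $\chi_b \neq 0$. It touches the tree only at the lane in row $m+i^*$, so the result is again a signed tree. Additions in different slabs do not touch each other.

Now let $z$ be a piece of $T_0$ in the core of $L$. Reserve for it one positive and one negative set for $L$. There are enough sets, as the core has at most $q$ pieces. If $\varepsilon(z) = +1$, we add $\pi(z)$ in each slab of the negative set and $\pi^-(z)$ in each slab of the positive set, skipping slabs of colour $0$. By \eqref{eq:colour}, the weight changes by
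\[
- \sum_{z' \in \pi(z)} x_L(z') + \sum_{z' \in \pi^-(z)} x_L(z') = -a(z).
\]
If $\varepsilon(z) = -1$, we exchange the two sets and gain $+a(z)$. We treat the pieces in the core of $R$ in the same way. No slab is used twice, and the resulting signed tree has weight $0$.
\end{proof}

The bound carries over to small families of weightings and to the isolation of matchings.

\begin{corollary}\label{cor:lower}
The following hold for projective-planar graphs and also for shallow-vortex minors, for infinitely many $n$.
\begin{enumerate}
\item For some $n$-vertex graph, $\Omega(n^{1/5}/\log n)$ polynomially bounded weightings are needed if every cycle is to have non-zero weight under one of them.
\item For some bipartite $n$-vertex graph, integer edge weights of size $2^{\Omega(n^{1/5})}$ are needed if every subgraph that has a perfect matching is to have a unique one of minimum weight.
\end{enumerate}
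\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:merge}. For the second, subdivide each edge of $H$ once. Count an edge weight positively when the edge is traversed from the first colour class to the second, and negatively otherwise. The weight of a cycle is then the difference of the weights of its two perfect matchings, which is non-zero. Adding the two halves of each subdivided edge gives non-zero circulation weights for $H$ that are at most twice as large.
\end{proof}

\section{Techniques and Tools}\label{sec:tools}

We now prepare the upper bound. It relies on two results from graph minor theory.

\begin{theorem}[Thilikos and Wiederrecht \cite{TW24}]\label{thm:tw}
For every $k$ there is a $c$ such that every graph without an $\calS_k$ minor has a tree decomposition with the following properties. All adhesion sets have size at most $c$, and every torso has Euler genus at most $c$ after at most $c$ of its vertices are deleted.
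\end{theorem}

\begin{theorem}[Robertson and Seymour \cite{RS88}]\label{thm:rs}
Let $F$ be a graph that embeds in a surface $\Sigma$ other than the sphere. There is a $K$ such that every graph embedded in $\Sigma$ with face-width at least $K$ has $F$ as a minor.
\end{theorem}

On a single orientable surface, a cycle is detected either by its homology class or by the area it encloses. This is the idea behind the weights in \cite{TV12,DKTV12}. We need a version in which the areas of the faces can be prescribed.

\begin{lemma}\label{lem:surface}
Let $\Gamma$ be a connected graph, cellularly embedded in the orientable surface of genus $g$. Let each face have a positive integer \emph{mass}. There are weightings $h_1,\dots,h_{2g}$ bounded by $1$, and a weighting $u$ whose values are, up to sign, masses of sets of faces, such that every cycle $C$ satisfies one of the following.
\begin{enumerate}[(a)]
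\item Some $h_i(C)$ is odd.
\item There is a set $\Phi$ of faces such that $|u(C)|$ is the mass of $\Phi$, and each edge of $C$ has exactly one of its two sides in $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\mathbb{F}_2$, the face boundaries span a subspace of codimension $2g$ in the cycle space. Choose $2g$ linear forms on the edge space whose common kernel within the cycle space is this subspace. Let $h_i$ be $\pm 1$ on the support of the $i$-th form, and $0$ elsewhere.

Orient all faces consistently, and take a spanning tree of the dual graph with a root $f_0$. For $f \neq f_0$, consider the edge dual to the tree edge above $f$. In the direction of the boundary of $f$, let $u$ give it the mass of the subtree at $f$. All other edges get $0$. Then the boundary of each face $f \neq f_0$ has the mass of $f$ as its weight.

If (a) fails, then $C$ is the sum modulo $2$ of the boundaries of a set $\Phi$ of faces. Passing to the complement, we can assume $f_0 \notin \Phi$. The oriented boundaries of the faces in $\Phi$ add up to an integer flow that has value $\pm1$ on $C$ and $0$ elsewhere. This flow is one of the two orientations of $C$, which gives (b).
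\end{proof}

\section{Small weights for all other classes}\label{sec:upper}

We split the proof of Main Theorem~\ref{main:upper} into two parts. Call a tree decomposition of $G$ \emph{$c$-tame} if every node $t$ has a set $A_t \subseteq \beta(t)$ of at most $c$ \emph{apices} such that the following hold.
\begin{enumerate}[(1)]
\item Every adhesion set at $t$ has at most three vertices outside $A_t$.
\item Take $G[\beta(t) \setminus A_t]$ and add, for each neighbour $d$ of $t$, a new vertex adjacent to $(\beta(t) \cap \beta(d)) \setminus A_t$. The resulting graph has orientable genus at most $c$.
\end{enumerate}

\begin{proposition}\label{prop:weights}
Let $c \geq 1$ be fixed. If a connected graph $G$ with $n$ vertices and maximum degree $\Delta \geq 2$ has a $c$-tame decomposition with $N$ nodes, then $\nzc(G) \leq (nN)^{\bigO(\log \Delta)}$.
\end{proposition}

\begin{proposition}\label{prop:tame}
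For every class $\calG$ as in Main Theorem~\ref{main:upper} there is a $c$ such that every connected graph in $\calG$ has a $c$-tame decomposition of polynomial size.
\end{proposition}

Since components can be weighted separately, the two propositions imply the theorem.

\subsection{Weights from a tame decomposition}

The idea is to split the decomposition tree recursively at centroids, and to assign an \emph{offset} $\lambda$ to each node. The weights contributed by the node are multiples of $2^\lambda$, and offsets grow as the recursion proceeds. The first centroid that a cycle visits determines a few bits of its weight which no later node can change. To keep the offsets small, the number of bits spent on a subtree depends on how much smaller it is than its parent.

\begin{proofof}{Proposition~\ref{prop:weights}}
Let $T$ be the tree of the decomposition.

\medskip\noindent\emph{Copying vertices.}
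We begin as in \cite{DKMTVZ20}. Assign each edge of $G$ to a node whose bag contains both its ends. Let $T_v$ be the smallest subtree of $T$ that contains the nodes of all edges at $v$. The graph $G'$ has a \emph{copy} $v_t$ for each $v$ and each $t \in T_v$. It has an edge $u_tv_t$ for each edge $uv$ assigned to $t$, and a \emph{link} $v_tv_d$ for each edge $td$ of $T_v$. Each link at $v_t$ leads towards a different edge of $v$, so $G'$ has maximum degree at most $\Delta$.

It suffices to bound $\nzc(G')$. To see this, fix one copy of each vertex $v$ as its root. For an edge $uv$ assigned to $t$, take the path in $G'$ that goes along links from the root of $u$ to $u_t$, then to $v_t$, and along links to the root of $v$. Give $(u,v)$ the weight of this path. For a cycle of $G$, these paths concatenate to a cycle of $G'$ together with detours that are traversed forwards and backwards. Hence $\nzc(G) \leq (2N+1)\nzc(G')$.

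\medskip\noindent\emph{The graph at one node.}
For a node $t$, consider each component of $T-t$ and identify all copies at its nodes into one vertex, dropping the edges among them. Call the resulting graph $\Gamma_t$. Its edges are the edges of $G'$ that meet a copy at $t$. We extend weightings of $\Gamma_t$ to $G'$ by zero.

An edge of $\Gamma_t$ is an \emph{apex edge} if it meets some $v_t$ with $v \in A_t$. There are at most $c\Delta$ of these. Let $\Gamma_t^-$ be $\Gamma_t$ without these copies $v_t$. By tameness, the identified vertices have degree at most $3$ in $\Gamma_t^-$, and each component of $\Gamma_t^-$ has a cellular embedding of orientable genus at most $c$.

A cycle $C$ of $G'$ \emph{visits} $t$ if it contains a copy at $t$. If it does not, it contains no edge of $\Gamma_t$. If it does, its edges in $\Gamma_t$ form a closed trail with at most $2c$ apex edges. If there is no apex edge among them, the trail is a cycle of $\Gamma_t^-$, as it cannot pass twice through a vertex of degree at most $3$.

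We orient the apex edges arbitrarily and give them positive \emph{labels}, one after the other. Each label is the least positive integer that is not a signed sum of fewer than $2c$ earlier labels. The labels are then at most $(2c\Delta+1)^{2c}$. Thus there is a $b = \bigO(\log\Delta)$, $b \geq 1$, such that no signed sum of between $1$ and $2c$ distinct labels is divisible by $2^b$.

\medskip\noindent\emph{The recursion.}
We build weightings $w_0,\dots,w_{2c+1}$ of $G'$ as sums of contributions of the nodes. A call of the recursion receives a subtree $S$ and an offset $\lambda$. The first call receives $T$ and $0$.

Let $t$ be a centroid of $S$, so that each component $S'$ of $S-t$ has $|S'| \leq |S|/2$. The \emph{class} of $S'$ is the integer $j \geq 0$ with
\[
2^{2^j} \leq |S|/|S'| < 2^{2^{j+1}}.
\]
There are fewer than $2^{2^{j+1}}$ components of class $j$. Let $J$ be one more than the largest class that occurs, or $0$ if $S = \{t\}$. Put
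\[
\lambda_0 = \lambda + b, \qquad \lambda_{j+1} = \lambda_j + 2^{j+1} + 3 .
\]
We recurse on each component of class $j$ with offset $\lambda_{j+1}$.

A link of $\Gamma_t^-$ has class $j$ if it leads into a component of class $j$. Each face of each component of $\Gamma_t^-$ gets mass $2^{\lambda_J}$. For every side of a link of class $j$ that lies on the face, it gets additional mass $2^{\lambda_j}$. We apply Lemma~\ref{lem:surface} to each component of $\Gamma_t^-$. The node $t$ then contributes
\begin{itemize}
\item $2^\lambda$ times the labels of the apex edges to $w_0$;
\item $2^\lambda h_i$ to $w_i$, for $1 \leq i \leq 2c$, where missing $h_i$ are zero; and
\item $u$ to $w_{2c+1}$.
\end{itemize}
All contributions made in this call and in the calls below it are multiples of $2^\lambda$.

\medskip\noindent\emph{Size of the weights.}
For a component $S'$ of class $j$,
\[
\lambda_{j+1} - \lambda \ \leq\ b + 2^{j+2} + 3(j+1) \ \leq\ b + 7 \cdot 2^j \ \leq\ b + 7\log(|S|/|S'|).
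\]
The recursion has depth at most $\log N$, and the logarithms telescope. So all exponents that occur are at most $(b+7)\log N + b$. Each $\Gamma_t$ has size polynomial in $nN$, and each edge receives contributions from at most two nodes. Hence all $w_i$ are bounded by $(nN)^{\bigO(\log\Delta)}$. By \eqref{eq:merge}, it remains to show that every cycle has non-zero weight under some $w_i$.

\medskip\noindent\emph{Non-zero circulation.}
Let $C$ be a cycle of $G'$. The nodes that it visits form a subtree $U$ of $T$, and only these nodes contribute to its weights. Let $(S,\lambda)$ be the deepest call with $U \subseteq S$. Then the centroid $t$ chosen in this call lies in $U$. All other nodes of $U$ contribute multiples of $2^{\lambda+b}$.

If $C$ contains an apex edge of $\Gamma_t$, then the choice of the labels gives $w_0(C) \not\equiv 0 \pmod{2^{\lambda+b}}$. Otherwise $C$ yields a cycle of $\Gamma_t^-$. If case (a) of Lemma~\ref{lem:surface} holds for it, then $w_i(C) \not\equiv 0 \pmod{2^{\lambda+1}}$ for some $i$.

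So assume case (b). Up to sign, $t$ contributes to $w_{2c+1}(C)$ the mass
\[
\sum_{j<J} k_j 2^{\lambda_j} + |\Phi| \cdot 2^{\lambda_J},
\]
where $k_j$ counts the sides of links of class $j$ that lie in $\Phi$. If $U = \{t\}$, this positive number is the only contribution and we are done.

Otherwise let $j$ be the least class of a component of $S-t$ that meets $U$. Then $C$ contains a link of class $j$, so $k_j \geq 1$. Each component has at most three links in $\Gamma_t^-$, so $k_i < 6 \cdot 2^{2^{i+1}} < 2^{\lambda_{i+1}-\lambda_i}$ for all $i<J$. The $k_i$ therefore occupy disjoint blocks of bits, and the mass is not divisible by $2^{\lambda_{j+1}}$. All other nodes of $U$ lie in components of class at least $j$ and contribute multiples of $2^{\lambda_{j+1}}$. Thus $w_{2c+1}(C) \neq 0$.
\end{proofof}

\subsection{Finding a tame decomposition}

Theorem~\ref{thm:tw} has already removed the vortices. We still have to remove the crosscaps, and to make room on the surfaces for the new vertices in condition (2). Some care is needed because a torso need not be a minor of the graph.

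\begin{proofof}{Proposition~\ref{prop:tame}}
The class $\calG$ omits some $\calS_k$ and some projective-planar graph $F$. Let $c_0$ be the constant of Theorem~\ref{thm:tw} for $k$. The graph $F$ embeds in every non-orientable surface. Choose $K \geq 4$ large enough for Theorem~\ref{thm:rs} to apply to $F$ in all non-orientable surfaces of Euler genus at most $c_0$.

Let $G \in \calG$ be connected with $n$ vertices, and take a decomposition as in Theorem~\ref{thm:tw}. Merging each bag that is contained in a neighbouring bag into that bag, we can assume that it has at most $n$ nodes.

\medskip\noindent\emph{Step 1: Connected children.}
Root the tree. For a non-root node $d$, let $V_d$ be the set of vertices that occur only in the subtree of $d$. Working from the root downwards, replace the subtree at $d$ by one copy for each component $Q$ of $G[V_d]$. In that copy, restrict all bags to $Q$ and its neighbours.

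Each node gets at most $n$ copies, and each new torso is a subgraph of an old one. Now every $G[V_d]$ is connected, and its neighbourhood is the adhesion set between $d$ and its parent.

Fix a node $t$ with torso $\tau$. Let $A$ consist of the vertices that Theorem~\ref{thm:tw} deletes from $\tau$, together with the adhesion set towards the parent of $t$. Every edge of $\tau - A$ is an edge of $G$ or lies in the adhesion set of a child of $t$.

\medskip\noindent\emph{Step 2: Large face-width.}
Embed each component of $\tau - A$ with minimum Euler genus. Suppose that a component of Euler genus $g>0$ has face-width less than $K$. Take a simple non-contractible curve that meets it only in fewer than $K$ vertices, add these vertices to $A$, and embed the remaining components anew. Cutting along the curve shows that each of them has Euler genus less than $g$. Their Euler genera add up to at most $g$.

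The sum of the squares of the genera has thus decreased, so this happens at most $c_0^2$ times. Afterwards $|A| \leq 2c_0 + Kc_0^2$. Each component of $\tau - A$ is plane or has face-width at least $K$. In particular, every triangle bounds a disc.

\medskip\noindent\emph{Step 3: Splitting along triangles.}
As long as a component has a triangle that does not bound a face, split it into the part inside the disc and the part outside. Both parts keep the triangle, which bounds a face in each. The inner part is plane. If the surface is not the sphere, the outer part still has face-width at least $K$, because a curve through the emptied triangle can be pushed along its sides.

In the end we have a tree decomposition of $\tau - A$ into connected embedded \emph{parts}. Its adhesion sets are triangles or empty, and in each part every triangle bounds a face. If a part contains $K_4$, then four of its faces form a sphere, so the part is $K_4$ itself. In all other parts, cliques have at most three vertices.

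\medskip\noindent\emph{Step 4: No crosscaps.}
Suppose that some part $Y$ lies in a non-orientable surface. The \emph{trace} of a child $d$ of $t$ is the set of vertices of $Y$ in its adhesion set. It is a clique of $Y$, so it has at most three vertices.

For every triangle of $Y$ that is a trace, delete its three edges and draw a new vertex in its face, adjacent to its three corners. Call the resulting embedded graph $Y'$. It is a minor of $G$. Indeed, each new vertex is obtained by contracting $V_d$ for one child $d$ with the corresponding trace. Each remaining edge is an edge of $G$, or is itself the trace of a child $d$. In the latter case we contract $V_d$ into one of its ends. No child is used twice.

The face-width of $Y'$ is at least $K$. To see this, note that any two faces at a new vertex share one of its neighbours. So a non-contractible curve can be moved off the new vertices without meeting more vertices. It can then be pushed off the deleted edges, which gives a curve for $Y$.

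By Theorem~\ref{thm:rs}, $F$ is a minor of $Y'$ and hence of $G$, a contradiction. So all parts lie in orientable surfaces of genus at most $c_0$.

\medskip\noindent\emph{Step 5: Assembling.}
Replace $t$ by the tree of parts from Step 3, and add $A$ to each of its bags. If $\tau - A$ is empty, use the single bag $A$. Every old adhesion set at $t$ is a clique of $\tau$. It therefore lies in one of the new bags, and we attach the corresponding neighbour there. We do this for all nodes $t$.

The bag of a part has apex set $A$, except that for a part $K_4$ all vertices of the bag are apices. Suppose that several adhesion sets at a part have the same set $X$ of vertices outside $A$. Then we attach all these neighbours to one new node with bag $X \cup A$, make that node adjacent to the part, and declare all its vertices apices.

Conditions (1) and (2) are trivial for bags that consist of apices. At any other part, the adhesion sets minus $A$ are distinct cliques with at most three vertices. The new vertex for a triangle can be drawn in its face. The new vertex for a smaller clique can be drawn next to that clique. So (1) and (2) hold for $c = 2c_0 + Kc_0^2 + 4$, and the number of nodes is polynomial in $n$.
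\end{proofof}

The two main theorems together classify the familiar minor-closed classes.

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item The graphs that embed in a fixed surface have polynomially bounded non-zero circulation weights if and only if the surface is orientable.
\item The graphs without an $F$ minor have weights of size $n^{\bigO(\log\Delta)}$ if $F$ is both projective-planar and a shallow-vortex minor. Otherwise some cubic graphs among them need weights $2^{\Omega(n^{1/5})}$.
\item For $F = K_t$, the first case holds if and only if $t \leq 6$.
\end{enumerate}
\end{corollary}
\begin{proof}
For orientable surfaces, use Lemma~\ref{lem:surface} with unit masses and \eqref{eq:merge}; this case is known \cite{DKTV12}. Projective-planar graphs embed in every non-orientable surface, so Main Theorem~\ref{main:lower} gives the converse.

For the second claim, Main Theorem~\ref{main:upper} applies if $F$ belongs to both families. Otherwise one of the two families has no $F$ minor, since both are minor-closed.

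Finally, $K_6$ is projective-planar and $K_7$ is not. Draw $K_5$ as a pentagon with its diagonals, and put a sixth vertex outside. All five crossings lie on the central region, so $K_6$ is a shallow-vortex minor.
\end{proof}

\section{Conclusion}

Small non-zero circulation weights do not exist for all classes with an excluded minor. A single crosscap or a single shallow vortex forces exponential weights, even for cubic graphs. Without these two obstructions, the level-by-level construction gives quasipolynomial weights, and polynomial weights for bounded degree.

The meta-theorems of \cite{DKMTVZ20,DGJMST22} therefore cannot be applied directly to $K_7$-minor-free graphs or to graphs of bounded Euler genus. This limits a method. It is not a lower bound for reachability or matching on these graphs.

Two questions remain. The first is whether the factor $\log\Delta$ in the exponent of Main Theorem~\ref{main:upper} is necessary. In our proof it is caused only by the apices, and graphs without a $K_6$ minor are a natural test case. The second is whether tame decompositions can be computed in $\mathsf{AC}$, which is the main step towards using our weights in the meta-theorems.

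\end{document}
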